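\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Open strings and knot contact homology in all degrees}
\author{Claude}
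\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the fully noncommutative knot contact homology of every knot in $\R^3$, in all degrees and over $\Z[U^{\pm1}]$, in terms of open strings in the complement. The degree zero part is free, with a basis indexed by the powers of the longitude and the elements of the knot group. The higher homology is annihilated by $U-1$ and consists of the cycles of an explicit derivation of a twisted Pontrjagin ring.
\end{abstract}

\maketitle

\section{Introduction}

Knot contact homology is the homology of a differential graded algebra (dga) which counts holomorphic disks with boundary on the unit conormal torus of a knot \cite{EENS1,EENS2}. Its lowest degree is governed by string topology. Basu, McGibbon, Sullivan and Sullivan \cite{BMSS} recovered a specialization of Ng's cord algebra by splitting and resolving open strings transverse to the knot. Cieliebak, Ekholm, Latschev and Ng \cite{CELN} then identified the noncommutative cord algebra with a string homology by counting disks.

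Both results concern degree zero, and both set $U=1$, where $U$ records the class of the cotangent sphere. The problem of computing and interpreting the higher homology goes back to \cite[Section 2.3]{Ng1}. The higher degrees and the variable $U$ are each left open in the introduction of \cite{CELN}.

We remove both restrictions. We write $HC_*(K)$ for the {\bf fully noncommutative} knot contact homology of \cite[Appendix]{Ng2}. In this version $U$ is central, while the longitude $\lambda$ and the meridian $\mu$ commute with each other but not with Reeb chords. Theorem \ref{Main.thm} gives the following result in a more precise form.

\begin{thm}\label{Intro.thm}
Let $K\subset\R^3$ be any knot, with group $\pi$ and meridian $m$.
\begin{enumerate}
\item $HC_0(K)$ is a free $\Z[U^{\pm1}]$-module. It has a basis consisting of the powers of $\lambda$ and one embedded open string for each element of $\pi$.
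\item For $j>0$, the element $U-1$ annihilates $HC_j(K)$, and
\[
HC_j(K)\cong \Z\pi\otimes Z_{j-1}\otimes\Z\pi .
\]
Here $Z_0=\Z$, and $Z_r$ is the kernel of the map $\Z[\pi^r]\to\Z[\pi^{r-1}]$ given by the alternating sum of the deletions of one coordinate.
\item If one sets $U=1$ in the dga, its homology in all degrees is the Pontrjagin ring $H_*(\Omega(\R^3\setminus K))$, twisted by $1-m$, with the powers of $\lambda$ adjoined.
\end{enumerate}
\end{thm}

So the higher homology never vanishes, but all of it lies over $U=1$.

\begin{cor}\label{Intro.cor}
\begin{enumerate}
\item Specialize $U$ to a unit $U_0$ of a commutative ring in which $U_0-1$ is also a unit. Then the knot dga has no homology in positive degrees. Its degree zero homology has a resolution of length two by finitely generated projective bimodules.
\item If $K$ is nontrivial, then $HC_0(K)$ has no zero divisors.
\end{enumerate}
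\end{cor}

\begin{proof}
(1) After inverting $U-1$, the dga is a free resolution of a free module, and this property survives any change of coefficients. The same holds for the bimodule resolution $\cK(\cD)$ of Section \ref{Main.sec}. It has length three, and its last map is split injective by Lemma \ref{Retract.lma}.

(2) By freeness, each nonzero element is a power of $U-1$ times an element which is nonzero modulo $U-1$. The quotient by $U-1$ is a subring of $\Z\pi$ by \cite[Proposition 1.4]{CELN}. The ring $\Z\pi$ has no zero divisors, since $\pi$ is left orderable \cite{HS}.
\end{proof}

The twisted Pontrjagin ring appears in \cite{Ba,BMSS} as an interpretation of the cobar construction on transverse strings. Part (3) of the theorem is the part closest to earlier work. Berest, Eshmatov and Yeung \cite{BEY} realized the $U=1$ knot dga as an endomorphism algebra in a dg category built from the braid action of \cite{GMV}, and we use their idea of an extra object. Related constructions, with loop spaces and with a cotangent fiber, are in \cite{Ye,ENS}. For one-dimensional Legendrians, Casals and Simons \cite{CS} recently proved that rainbow closures have no higher contact homology.

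The main difficulty is to move away from $U=1$. A Bockstein calculation determines the higher homology up to a summand which is infinitely divisible by $U-1$, and no expansion in powers of $U-1$ can detect such a summand. We exclude it geometrically. Using a metric of nonpositive curvature on the knot exterior, we show that one string in each homotopy class, together with the powers of $\lambda$, spans $HC_0(K)$. This makes $HC_0(K)$ free, and freeness in degree zero forces the divisible summand to vanish in every degree.

Our strings obey a limit of the HOMFLYPT skein relation. A planar limit of HOMFLYPT skein theory was identified with abelianized degree zero knot contact homology by Webster and Zaimi \cite{WZ}. For HOMFLYPT theory in $3$-manifolds and its relation to string topology, see \cite{Pr,KL,Ka}. We also use the descending diagrams of \cite{LM} and Turaev's intersection pairing \cite{Tu}.

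We work with the combinatorial form of the dga, and do not claim that the disk count of \cite{CELN} induces our isomorphism. Nor do we compute the homology of the quotient dga in which $\lambda$ and $\mu$ are central.

Section \ref{Strings.sec} develops the topology of strings. Section \ref{DGA.sec} recalls the knot dga and gives two simpler models for it. Section \ref{Compare.sec} compares the two sides.

\section{Open strings in the knot complement}\label{Strings.sec}

Throughout, $k=\Z[U^{\pm1}]$ and $\hbar=1-U$. Let $X\subset S^3$ be the exterior of $K$, and let $m,l\in\pi=\pi_1(X)$ be a meridian and a Seifert longitude. The manifold $X$ is aspherical \cite{Pa}. Angle brackets after a ring denote freely adjoined generators.

\subsection{The graded string algebra}

Let $t$ have degree one. Since $\R^3\setminus K\simeq X\vee S^2$, the ring $\Z\pi\la t\ra$ is the Pontrjagin ring of $\R^3\setminus K$.

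\begin{dfn}
The {\bf graded string algebra} is $\St_*=\Z[\lambda^{\pm1}]\oplus\Z\pi\la t\ra$. Writing $[a]$ for an element of the second summand, its product is
\[
[a][b]=[a(1-m)b],\qquad \lambda[a]=[la],\qquad [a]\lambda=[al].
\]
Define $d$ to be zero on $\St_0$, and for $g_i\in\pi$ put
\begin{equation}\label{d.eq}
d[g_0tg_1t\cdots tg_j]=\sum_{i=1}^{j-1}(-1)^{i-1}[g_0t\cdots g_{i-1}tg_{i+1}\cdots tg_j].
\end{equation}
\end{dfn}

The twist by $1-m$ becomes the twist by $1+m$ of \cite{BMSS} under the substitution $g\mapsto(-1)^{\lk(g,K)}g$.

\begin{lma}\label{d.lma}
The map $d$ is a derivation, and $(\St_*,d)$ is a complex which is exact in positive degrees. For $j>0$ its cycles of degree $j$ are $\Z\pi\otimes Z_{j-1}\otimes\Z\pi$.
\end{lma}

\begin{proof}
The only term of $d([a][b])$ not in the Leibniz rule deletes the coefficient at the junction. It vanishes because $1-m$ has augmentation zero. In positive degrees, the complex is obtained by tensoring $\cdots\to\Z[\pi^2]\to\Z[\pi]\to\Z\to0$ with $\Z\pi$ on both sides. Inserting a first coordinate $1$ contracts this complex.
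\end{proof}

\subsection{The skein module of strings}

Normalize the HOMFLYPT polynomial to be $1$ on the unknot and to satisfy $U^{1/2}P_+-U^{-1/2}P_-=zP_0$. For a knot $\ell$, let $P(\ell)\in k$ be its value at $z=0$. If smoothing a crossing of $\ell_\pm$ gives $\ell_1\cup\ell_2$, then the formula of \cite{LM} for the lowest coefficient of a link gives
\begin{equation}\label{P.eq}
UP(\ell_+)-P(\ell_-)=(U-1)U^{-\lk(\ell_1,\ell_2)}P(\ell_1)P(\ell_2).
\end{equation}

\begin{dfn}
Let $M\subset S^3$ be a compact $3$-manifold, and let $p\ne q$ be points joined by a fixed short arc in $\pa M$. A {\bf string} is a piecewise smooth, properly embedded arc from $p$ to $q$, up to isotopy. The {\bf skein module} $\Sk(M)$ is the free $k$-module on strings modulo the relations
\begin{equation}\label{Skein.eq}
U\gamma_+-\gamma_-=(U-1)U^{-\lk(\ell,\gamma_0)}P(\ell)\,\gamma_0 .
\end{equation}
Here $\gamma_\pm$ differ at one crossing, whose oriented smoothing consists of a string $\gamma_0$ and a knot $\ell$. To define linking numbers and classes in $\pi_1(M)$, we close up strings with the fixed arc.
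\end{dfn}

Reversing the orientation of $S^3$ replaces $U$ by $U^{-1}$. We fix the orientation in Section \ref{Handles.sec}.

Let $\Sigma$ be a disk with holes, let $\F=\pi_1(\Sigma)$, and put $p,q$ over the outer boundary of $\Sigma$. A diagram of a string in $\Sigma\times I$ is {\bf descending} if every crossing is first met as an overcrossing.

\begin{lma}\label{Bracket.lma}
There is a $k$-linear map $\la\,\cdot\,\ra:\Sk(\Sigma\times I)\to k\F$ which sends each descending string to its homotopy class. Modulo $\hbar$ it sends every string to its homotopy class.
\end{lma}

\begin{proof}
We first define the map on diagrams, by induction on the number of crossings. Write $\{\gamma\}$ and $\{\ell\}$ for $\la\gamma\ra$ and $P(\ell)$ multiplied by $U^{\mathrm{writhe}/2}$, and put $\delta=U^{1/2}-U^{-1/2}$. Then \eqref{Skein.eq} and \eqref{P.eq} read
\[
\{\gamma_+\}-\{\gamma_-\}=\delta\{\ell\}\{\gamma_0\},\qquad
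\{\ell_+\}-\{\ell_-\}=\delta\{\ell_1\}\{\ell_2\}.
\]
The right sides ignore crossings between different curves. For a fixed projection, start at the descending diagram and use the first formula to switch crossings.

We must check that the order of two switches does not matter. If the two crossings interlace along the string, neither affects the correction term of the other. Otherwise, by induction, making either one positive changes the correction term of the other by the same amount: $\delta^2$ times the product of the values of the three curves obtained by smoothing both. So the function is well defined and satisfies \eqref{Skein.eq} at every crossing. That relation shows that its values lie in $k\F$, and gives the statement modulo $\hbar$.

We check the three Reidemeister moves in order, each by induction on the number of crossings. Consider the difference of the values on the two sides of a move. By induction, switching a crossing away from the move multiplies this difference by a unit. The difference vanishes if both sides are descending. So it suffices to show that reordering the heights of the strands within the move also multiplies it by a unit.

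For the first move, \eqref{Skein.eq} at the kink says $U(\gamma_+-\gamma_0)=\gamma_--\gamma_0$.

For the second move, switch the two crossings in turn. The two correction terms have opposite signs. If the strands are parallel, the two smoothed diagrams agree. If they are antiparallel, each smoothed diagram is the same pair of turning arcs with one kink, and the two kinks have the same sign. In both cases the terms cancel.

For the third move, switch the crossing of two strands of adjacent heights. The remaining strand lies above both or below both. Hence the smoothed diagrams on the two sides differ by second moves, and the correction terms agree.
\end{proof}

\subsection{Geodesic polygons}

In $X$ there is no crossing number on which to induct. We use instead the number of edges of a geodesic polygon.

\begin{prop}\label{Span.prop}
There are strings $\gamma_g$, one in each class $g\in\pi$, which span $\Sk(X)$.
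\end{prop}

\begin{proof}
If $K$ is nontrivial, then $X$ has a smooth metric of nonpositive sectional curvature with totally geodesic boundary \cite[Theorems 3.2 and 3.3]{Le}. For the unknot, use a flat solid torus with round cross section. In both cases geodesic segments in the universal cover $\widetilde X$ are unique, and the distance between corresponding points of two segments is convex. A segment with one end in the interior meets the boundary at most at its other end.

Choose $\delta<\mathrm{dist}(p,q)/5$ so small that balls of radius $2\delta$ in $\widetilde X$ embed in $X$. Let $\Omega_N(g)$ be the space of sequences $(x_0,\dots,x_N)$ in $\widetilde X$ such that
\begin{itemize}
\item $x_0$ and $x_N$ are the ends of a fixed lift of a path from $p$ to $q$ of class $g$,
\item the other points, which we call free, lie in the interior, and
\item consecutive points are at distance less than $\delta$.
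\end{itemize}
This is a convex open subset of $(\mathrm{int}\,\widetilde X)^{N-1}$, so it is connected. It is empty unless $N>5$. Each of its points defines a polygon in $X$ with $N$ geodesic edges.

The polygons in which a vertex lies on an edge not incident to it form a set of codimension two. Off this set, the only possible self-intersections are nontangential crossings of the interiors of nonadjacent edges, at most one for each pair. Indeed, two short geodesics which are tangent or meet twice must overlap.

Since there are no conjugate points, moving one end of an edge moves a given interior point of it in any desired direction. So the crossing of two given edges defines a hypersurface, whose defining function has nonzero derivative with respect to each free end of those edges. As $N>5$, different pairs of nonadjacent edges have different sets of free ends. Hence these hypersurfaces are pairwise transverse. It follows that a generic polygon is embedded, and that any two embedded polygons in $\Omega_N(g)$ are joined by a path which is an isotopy apart from finitely many single crossing changes.

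At such a crossing, erasing the loop leaves an embedded polygon with fewer than $N$ edges, all shorter than $\delta$. Let $V_N\subset\Sk(X)$ be the span of the embedded polygons with at most $N$ edges. By \eqref{Skein.eq}, any two embedded polygons in $\Omega_N(g)$ agree modulo $V_{N-1}$ up to a power of $U$.

Let $\gamma_g$ be an embedded polygon of class $g$ with the least number of edges. After subdivision it lies in every nonempty $\Omega_N(g)$. By induction each $V_N$ lies in the span of the $\gamma_g$. Finally, every string is isotopic to an inscribed polygon.
\end{proof}

\section{The knot dga}\label{DGA.sec}

Write $K$ as the closure of a braid with $n$ strands and writhe $w$.

\subsection{The braid action}

Let $\cP$ be the $k$-algebra generated by orthogonal idempotents $\ep_0,\dots,\ep_n$ with sum $1$, by elements $u_i\in\ep_i\cP\ep_0$ and $v_i\in\ep_0\cP\ep_i$ for $1\le i\le n$, and by inverses in $\ep_0\cP\ep_0$ of the elements $m_i=\ep_0-v_iu_i$. Put
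\begin{gather*}
\ep=\ep_1+\dots+\ep_n,\qquad \cS=\ep\cP\ep,\qquad u=\sum u_i,\qquad v=\sum v_i,\\
A=uv,\qquad A_{ij}=u_iv_j,\qquad \mu_i=\ep_i-A_{ii}.
\end{gather*}
We write $1$ for the identity of whichever corner we are working in. Let $\F$ be the free group on $m_1,\dots,m_n$.

\begin{lma}\label{Corners.lma}
The algebra $\cS$ is the path algebra with vertices $1,\dots,n$, arrows $A_{ij}$ for $i\neq j$, and invertible loops $\mu_i$. Moreover, for $i,j\geq1$,
\begin{gather*}
\ep_0\cP\ep_0=k\F,\quad \ep_i\cP\ep_0=u_ik\F,\quad \ep_0\cP\ep_j=k\F v_j,\quad
\ep_i\cP\ep_j=\delta_{ij}k\oplus u_ik\F v_j,\\
\ep\cP\ep_0=\cS u,\qquad \ep_0\cP\ep=v\cS,\qquad \ep_0\cP\ep_0=k\oplus v\cS u,
\end{gather*}
and in each expression the coefficient in $k\F$ or $\cS$ is unique.
\end{lma}

\begin{proof}
Read as a definition, the first line gives an associative algebra, with the rule $v_iu_i=1-m_i$. So does the second, starting from the stated path algebra and the rule $uv=A$. Both have the universal property of $\cP$. For the second, note that $\ep_0-v_iu_i$ is invertible exactly when $\ep_i-u_iv_i$ is.
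\end{proof}

The braid group acts on $\cP$ \cite{GMV,BEY}. The generator $\sigma_r$ exchanges $\ep_r$ and $\ep_{r+1}$, fixes the $\ep_i,u_i,v_i$ with other indices, and sends
\begin{equation}\label{Action.eq}
u_r\mapsto u_{r+1}m_r^{-1},\quad v_r\mapsto m_rv_{r+1},\quad u_{r+1}\mapsto u_r,\quad v_{r+1}\mapsto v_r .
\end{equation}
On $\F$ this is the Artin action, which fixes $y=m_1\cdots m_n$. Let $\phi$ be the automorphism given by our braid. Then $\phi(\ep_i)=\ep_{\tau(i)}$ and $\phi(\mu_i)=\mu_{\tau(i)}$ for an $n$-cycle $\tau$. Define units $\Phi^L,\Phi^R,S$ and an element $\hat A$ of $\cS$ by
\[
\phi(u)=\Phi^Lu,\qquad \phi(v)=v\Phi^R,\qquad S=1+\sum_{i<j}A_{ij},\qquad \hat A=A-\hbar S .
\]
Then
\begin{equation}\label{Equivariant.eq}
\phi(A)=\Phi^LA\Phi^R,\qquad \phi(S)=\Phi^LS\Phi^R,\qquad \phi(\hat A)=\Phi^L\hat A\Phi^R .
\end{equation}
The first identity is immediate, and the third follows from the others. It suffices to check the second for $\sigma_r$, where $\Phi^L=1+A_{r+1,r}\mu_r^{-1}$ and $\Phi^R=1-A_{r,r+1}$. In the diagonal block $\{r,r+1\}$ both sides equal $\Phi^L$. Every other block of $S$ is a block of $A$, of $1$ or of $0$.

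\subsection{Definition of the dga}

\begin{dfn}[{\cite[Appendix]{Ng2}}]
The {\bf knot dga} $\cA_K$ is obtained from the $k$-algebra $k[\lambda^{\pm1},\mu^{\pm1}]$ by freely adjoining $a_{ij}$ in degree $0$ and $b_{ij}$ in degree $1$ for $i\ne j$, the entries of $n\times n$ matrices $C,D$ in degree $1$, and those of $E,F$ in degree $2$.

Map $\cS$ to $M_n(\cA_K)$ by sending the $\ep_i$ to the diagonal matrix units, and $A$ to the matrix with entries $a_{ij}$, $1-\mu$, $-a_{ij}\mu$ above, on and below the diagonal. Let $B$ have entries $b_{ij}$, $0$, $-b_{ij}\mu$ in these positions. Put $\hat B=B-\hbar B^+$, where $B^+=\sum_{i<j}\ep_iB\ep_j$.

Let $x$ be the monomial matrix whose $(i,\tau(i))$ entry is $\lambda\mu^wU^{-(w-n+1)/2}$ for $i=1$ and is $1$ otherwise. With $L=x\Phi^L$ and $R=\Phi^Rx^{-1}$, the differential is
\begin{gather*}
\pa B=A-LAR,\qquad \pa C=\hat A-LA,\qquad \pa D=A-\hat AR,\\
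\pa E=\hat B-C-LD,\qquad \pa F=B-D-CR .
\end{gather*}
The homology of $\cA_K$ is $HC_*(K)$.
\end{dfn}

Our $L$ and $R$ are the matrices $\Lambda\Phi^L_B$ and $\Phi^R_B\Lambda^{-1}$ of \cite{Ng2}. Indeed, the substitution $a_{ij}=u_iv_j$ for $i<j$ and $a_{ij}=-u_im_j^{-1}v_j$ for $i>j$ turns \eqref{Action.eq} into the braid action used there. The dga is a knot invariant up to stable tame isomorphism, and it computes the Legendrian contact homology of the conormal torus \cite{EENS1,EENS2,Ng2}.

\subsection{Two simpler models}

A {\bf path dga} is the path algebra of a finite, nonnegatively graded quiver, with some arrows of degree zero inverted, together with a differential. For a path dga $\cB$ there is the standard exact sequence of bimodules
\[
0\to\bigoplus_{a}\cB\,\dot a\,\cB\to\bigoplus_i\cB\ep_i\otimes\ep_i\cB\to\cB\to0,
\qquad \dot a\mapsto a\otimes1-1\otimes a .
\]
Here $a$ runs over the arrows, and $\cB\dot a\cB\cong\cB\ep_i\otimes\ep_j\cB$ if $a=\ep_ia\ep_j$. The dot extends to a derivation commuting with $\pa$. Let $\cK(\cB)$ be the cone of the first map, tensored over $\cB$ with $H_0(\cB)$ on both sides. An arrow of degree $j$ contributes to $\cK_{j+1}(\cB)$. We recall two standard facts.

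\begin{lma}\label{Hurewicz.lma}
\begin{enumerate}
\item Let $\cB$ be a path dga such that $H_0(\cB)$ is free over the ground ring. If $j\geq1$ and $H_i(\cB)=0$ for $0<i<j$, then $H_j(\cB)\cong H_{j+1}(\cK(\cB))$.
\item A quasi-isomorphism of nonnegatively graded dgas, both free over the ground ring, remains one after adjoining to each an arrow, with corresponding boundaries.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Put $H=H_0(\cB)$ and $J=\ker(\cB\to H)$. The complex $\cK(\cB)$ computes $H\otimes^{\mathbb L}_\cB H$, so there is an exact triangle $H\otimes^{\mathbb L}_\cB J\to H\to\cK(\cB)$. Since $J$ has no homology below degree $j$, we have $H_j(H\otimes^{\mathbb L}_\cB J)=H_j(J)=H_j(\cB)$.

(2) Filter by the number of occurrences of the new arrow and use the K\"unneth theorem.
\end{proof}

Let $\widetilde G=\cP\rtimes\Z$, where the generator $x$ of $\Z$ satisfies $x^{-1}ax=\phi(a)$. Its corners are $G=\cS\rtimes\Z$ and $k\Pi$, where $\Pi=\F\rtimes\Z$. Define $L,R\in G$ by the same formulas as before, and put $v'=vS^{-1}$ and $Y=AS^{-1}$. By \eqref{Equivariant.eq} we have $LSR=S$. Multiplying by $S$ shows that $v'\ep_j=m_1\cdots m_{j-1}v_j$. Therefore
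\begin{equation}\label{Identities.eq}
Lu=ux,\qquad v'L=xv',\qquad uv'=Y,\qquad v'u=1-y,\qquad LY=YL .
\end{equation}

\begin{dfn}
Let $\cD$ be the path dga obtained from $\cS$ by adjoining invertible arrows $x_i=\ep_ix_i\ep_{\tau(i)}$ and, for all $i,j$, arrows $B_{ij},C_{ij},E_{ij}$ of degrees $1,1,2$. Let $x,B,C,E$ be their sums, define $L,R$ as before, and put
\begin{equation}\label{D.eq}
\begin{gathered}
\pa B=A-LAR,\qquad \pa C=\hat A-LA,\\
\pa E=(1-L)B-\hbar B^+-C+LCR .
\end{gathered}
\end{equation}
Let $\cE=G\la c\ra/(Lc-cL)$, where $c$ has degree one and
\[
\pa c=(1-L)Y-\hbar .
\]
\end{dfn}

\begin{prop}\label{Models.prop}
The dgas $M_n(\cA_K)$, $\cD$ and $\cE$ are connected by quasi-isomorphisms which preserve $x$ and the elements of $\cS$.
\end{prop}

\begin{proof}
In $\cA_K$, use the entries of $\pa F$ and $E-LF$ as generators in place of those of $D$ and $E$. This exhibits $\cA_K$ as a stabilization of a dga $\cA'$ with differential \eqref{D.eq}, in which $B$ has zero diagonal.

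Let $\cB\subset\cD$ be generated by $\cS$, $x^{\pm1}$ and $B$. Since $\pa B_{ij}=A_{ij}-x\phi(A_{ij})x^{-1}$, we have $H_0(\cB)=G$. Consider the map $\cK_2(\cB)\to\cK_1(\cB)$, discard the summands of the $\dot x_i$, and grade by the power of $x$ in the left factor. The map is then the isomorphism $\dot B_{ij}\mapsto\pm\dot A_{ij}$, where $\dot A_{ii}=-\dot\mu_i$, plus a map which raises the grading. So it is injective, and Lemma \ref{Hurewicz.lma}(1) shows that $\cB\to G$ is a quasi-isomorphism.

The same argument applies to the subalgebra generated by the $x_i^{\pm1}$, $\mu_i^{\pm1}$ and $B_{ii}$. Its zeroth homology is $M_n(k[\lambda^{\pm1},\mu^{\pm1}])$. Lemma \ref{Hurewicz.lma}(2) now gives quasi-isomorphisms
\[
M_n(\cA')\longleftarrow\cD\longrightarrow G\la C,E\ra .
\]

In the last algebra put $c=CS^{-1}$ and $e=ES^{-1}L$. Since $R=S^{-1}L^{-1}S$, we get
\[
\pa c=(1-L)Y-\hbar,\qquad \pa e=Lc-cL .
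\]
Setting $e=0$ defines a map to $\cE$. Both algebras are tensor algebras over $G$ on bimodules $G\otimes_{k[L^{\pm1}]}N\otimes_{k[L^{\pm1}]}G$. For $\cE$ we have $N=k[L^{\pm1}]c$. For $G\la c,e\ra$, the complex $N$ is the two-term free bimodule resolution of this. Now $G=\bigoplus_r\cS L^r$ and both complexes $N$ are free over $k[L^{\pm1}]$ on each side. Filtering by the number of factors $N$ shows that the map is a quasi-isomorphism.
\end{proof}

From now on $H=G/(\hat A-LA)$ denotes the zeroth homology of these dgas, so that $HC_0(K)=\ep_1H\ep_1$. In $H$ we have
\begin{equation}\label{H.eq}
LA=\hat A,\qquad \hat AR=A,\qquad (1-L)Y=\hbar .
\end{equation}

\subsection{An example}

For the unknot take $n=1$. Then $L=\lambda$, $Y=1-\mu$, and
\[
HC_0=k[\lambda^{\pm1},\mu^{\pm1}]/((1-\lambda)(1-\mu)-\hbar).
\]
This family of curves acquires a node at $U=1$. The cycle $c\mu-\mu c$ is the first of a sequence of elements which exists for every knot.

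\begin{lma}\label{T.lma}
For $j\ge1$ let $T_j=\sum_{i=0}^j(-1)^ic^iYc^{j-i}\in\cE$. Then $\pa T_j=0$ for $j$ odd, and $\pa T_j=\hbar T_{j-1}$ for $j$ even.
\end{lma}

\begin{proof}
It suffices to work in the free algebra on $Y$ and $c$ over $k[L^{\pm1}]$, with $L$ central. There $\pa(c^{j+1})$ is $(1-L)T_j$ for $j$ odd and $(1-L)T_j-\hbar c^j$ for $j$ even. Apply $\pa$ again and cancel $1-L$.
\end{proof}

\section{Comparing open strings and knot contact homology}\label{Compare.sec}

\subsection{Handles for the knot exterior}\label{Handles.sec}

Let $\Sigma$ be a disk with $n$ holes in a horizontal row. Along its lower edge mark points $p,q,r_1,r_1',\dots,r_n,r_n'$ from left to right. We use this edge as base point. Choose disjoint arcs $\nu_i$ which run up from $r_i$, around the $i$th hole, and down to $r_i'$. The class of $\nu_i$ is $m_i$. Realize $\phi$ by a diffeomorphism of $\Sigma$ which is the identity near the outer boundary.

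Two pages of the open book around the braid axis divide $S^3$ into two balls. The first contains a trivial braid, with exterior $\Sigma\times I$, and the second contains the braiding. In the second ball the arcs $\nu_i$ sweep out disjoint disks. Those with $i\ge2$ cut it into $n$ balls, each containing one unknotted arc of $K$.

Thus, with $I$ suitably directed, $X$ is obtained from $\Sigma\times I$ by attaching a $2$-handle for each $i\geq2$. Its attaching circle consists of $\nu_i\times0$, $\phi(\nu_i)\times1$, and the vertical segments over $r_i$ and $r_i'$. In particular
\begin{equation}\label{Presentation.eq}
\pi=\la m_1,\dots,m_n\mid \phi(m_i)=m_i,\ i\ge2\ra
\end{equation}
is an aspherical presentation. We take $m=m_1$. We orient $S^3$ so that a strand passing under $\nu_i$, into the region which $\nu_i$ cuts off, makes a positive crossing.

By \eqref{Action.eq}, $\phi^n(u_1)=u_1\omega$ and $\phi^n(v_1)=\omega^{-1}v_1$, where $\omega\in\F$ records the undercrossings along $K$ and has exponent sum $-w$. We direct the longitude so that $l=\omega^{-1}m^{-w}$. At $U=1$ we have $\lambda=x^n\mu_1^{-w}$ in $\ep_1G\ep_1$, and hence
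\begin{equation}\label{Longitude.eq}
\lambda u_1=u_1(x^n\omega^{-1}m^{-w}),\qquad v_1\lambda=(x^n\omega^{-1}m^{-w})v_1 .
\end{equation}

\subsection{The specialization $U=1$}

The {\bf Bockstein} on $H_*(\cA_K/\hbar)$ lifts a cycle to $\cA_K$, applies $\hbar^{-1}\pa$, and reduces modulo $\hbar$. It is a derivation.

\begin{prop}\label{U1.prop}
There is a graded ring isomorphism $H_*(\cA_K/\hbar)\cong\St_*$ which takes the Bockstein to $d$. It preserves $\lambda$, and it sends $u_1x^rgv_1$ to $[g]$ for all $g\in\F$ and $r\in\Z$.
\end{prop}

\begin{proof}
The dgas of Proposition \ref{Models.prop} are free over $k$, so we may use $\cE/\hbar$. In this proof $G$ and $\widetilde G$ have coefficients in $\Z$.

\emph{Step 1. If $|s|=1$ and $\pa s=1-x$, then $H_*(\Z\Pi\la s\ra)=\Z\pi\la t\ra$, where $t$ is the class of $sy-ys$.}

A finite group presentation defines a path dga: the group ring of the free group, with a generator of degree one for each relation, whose boundary is the difference of the two sides. By Fox calculus, its complex $\cK$ is induced along the diagonal from the cellular chain complex of the universal cover of the presentation complex. So for an aspherical presentation, Lemma \ref{Hurewicz.lma} shows that this dga is quasi-isomorphic to the group ring.

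Use the basis $y,m_2,\dots,m_n$ of $\F$ to present $\Pi$ by the relations $xy=yx$ and $x\phi(m_i)=m_ix$ for $i\ge2$. This presentation is aspherical, since its complex is the mapping torus of a homotopy equivalence of a graph. Thus $\Z\Pi\la s\ra$ is quasi-isomorphic to $\Z[\F*\la x\ra]\la b_1,\dots,b_n,s\ra$, where $\pa b_1=xy-yx$.

Replace the generator $b_1$ by the cycle $t=b_1+sy-ys$. The remaining generators form the dga of \eqref{Presentation.eq}, enlarged by a generator $x$ and a relation $x=1$. This presentation is aspherical, so Lemma \ref{Hurewicz.lma}(2) completes the step.

\emph{Step 2. The twisted product.}

Let $\cQ$ be obtained from $\widetilde G$ by adjoining $s$ as a loop at the vertex $0$, with $\pa s=(1-x)\ep_0$. Lemma \ref{Corners.lma} gives a direct sum of complexes
\[
\ep_1\cQ\ep_1=\Z[\lambda^{\pm1}]\oplus u_1\,\Z\Pi\la s\ra\,v_1 ,
\]
whose second summand is a copy of $\Z\Pi\la s\ra$. By Step 1, the relation $v_1u_1=1-m$, and \eqref{Longitude.eq}, its homology ring is $\St_*$. Likewise the homology of $\ep\cQ\ep$ agrees in positive degrees with $\bigoplus_{i,j}u_i\,\Z\pi\la t\ra\,v_j$.

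\emph{Step 3. A quasi-isomorphism $\ep\cQ\ep\to\cE/\hbar$.}

By Lemma \ref{Corners.lma} and \eqref{Identities.eq},
\begin{equation}\label{Cut.eq}
\ep\widetilde G\ep_0=Gu,\qquad \ep_0\widetilde G\ep=v'G,\qquad \Z\Pi=\Z[x^{\pm1}]\oplus v'Gu .
\end{equation}
Let $N$ be the quotient complex $\Z[x^{\pm1}]\la s\ra/\Z[x^{\pm1}]$, with $L$ acting as $x$. Apply the last decomposition in \eqref{Cut.eq} between consecutive letters $s$ of a word. This identifies $\ep\cQ\ep$ with the tensor algebra over $G$ on
\[
G\otimes_{\Z[L^{\pm1}]}N\otimes_{\Z[L^{\pm1}]}G ,
\]
where a word $a\in N$ corresponds to $uav'$. The differential is that of $N$, together with $\pa(usv')=(1-L)Y$.

The presentation $\la x\mid x=1\ra$ is aspherical. So the homology of $N$ lies in degree one, and $\pa$ identifies it with the ideal $(1-x)\subset\Z[x^{\pm1}]$. Hence we get a quasi-isomorphism $N\to\Z[L^{\pm1}]c$ by sending $x^isx^j$ to $L^{i+j}c$ and all longer words to zero. As $N$ is free on each side, the filtration argument of Proposition \ref{Models.prop} shows that the induced map $\ep\cQ\ep\to\cE/\hbar$ is a quasi-isomorphism.

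\emph{Step 4. The Bockstein.}

By \eqref{Identities.eq}, $t$ is represented by $(v'u)s-s(v'u)$. Expand $ut^jv'$. Every monomial containing $ss$ maps to zero in $\cE/\hbar$. The others are
\[
(-1)^iu(sv'u)^i(v'us)^{j-i}v',\qquad 0\le i\le j,
\]
and their sum maps to $T_j$. By Lemma \ref{T.lma}, the Bockstein of $ut^jv'$ is $ut^{j-1}v'$ for $j$ even and zero for $j$ odd.

Formula \eqref{d.eq} defines a derivation of $H_*(\ep\cQ\ep)$, as in Lemma \ref{d.lma}, with the same values on these classes. By \eqref{Cut.eq}, the classes $ut^jv'$ and the degree zero part generate $H_*(\ep\cQ\ep)$. So the two derivations agree.
\end{proof}

Consider the long exact sequence
\[
\cdots\to HC_j(K)\xrightarrow{\ \hbar\ }HC_j(K)\xrightarrow{\ \mathrm{red}\ }\St_j\xrightarrow{\ \delta\ }HC_{j-1}(K)\to\cdots ,
\]
in which $\mathrm{red}\circ\delta=d$.

\begin{cor}\label{Split.cor}
Multiplication by $\hbar$ is injective on $HC_0(K)$. For $j>0$,
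\[
HC_j(K)=\ker\hbar\oplus\hbar HC_j(K),
\]
and $\mathrm{red}$ maps the first summand isomorphically onto the $d$-cycles in $\St_j$.
\end{cor}

\begin{proof}
We have $\mathrm{im}\,d\subset\mathrm{im}(\mathrm{red})=\ker\delta\subset\ker d$. In positive degrees these are all equal, by Lemma \ref{d.lma}. Since $d$ vanishes on $\St_1$, so does $\delta$, which proves the first claim. For $j>0$, the equalities show that $\mathrm{red}$ maps $\ker\hbar=\delta(\St_{j+1})$ bijectively onto $\mathrm{im}(\mathrm{red})$. The kernel of $\mathrm{red}$ is $\hbar HC_j(K)$.
\end{proof}

\subsection{Degree zero}

Define a $k$-linear map
\[
\psi:k\F\to HC_0(K),\qquad \psi(g)=u_1xgv_1=x\phi(u_1)gv_1 .
\]

\begin{prop}\label{Slide.prop}
The map $\gamma\mapsto\psi\la\gamma\ra$ descends from $\Sk(\Sigma\times I)$ to $\Sk(X)$.
\end{prop}

\begin{proof}
By general position, strings and crossing changes in $X$ can be moved off the cocores of the $2$-handles and into $\Sigma\times I$. A generic isotopy crosses the cocores finitely many times. Rotating about a cocore if necessary, we may assume that the strand which crosses it runs from $r_i$ to $r_i'$. So it suffices to compare, for $i\geq 2$, the strings
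\[
\gamma^{\rm top}=\alpha\cdot(\phi(\nu_i)\times1)\cdot\beta,\qquad
\gamma^{\rm bot}=\alpha\cdot(\nu_i\times0)\cdot\beta .
\]
Here $\alpha$ and $\beta$ are disjoint arcs in $\Sigma\times I$, from $p$ to $r_i$ and from $r_i'$ to $q$. Vertical connecting segments are understood. Put $\Delta(\alpha,\beta)=\la\gamma^{\rm top}\ra-\la\gamma^{\rm bot}\ra$.

\emph{Step 1. Reduction to descending arcs.}

Apply \eqref{Skein.eq} to both strings at a crossing of $\alpha\cup\beta$. The two smoothed links are isotopic in $S^3$, across the core of the handle. So the scalar on the right of \eqref{Skein.eq} is the same for both.

At a crossing of $\alpha$ with $\beta$ the remaining strings $\gamma_0$ also coincide, so switching multiplies $\Delta$ by a unit. At a self-crossing of $\alpha$ or $\beta$, the correction term is a multiple of $\Delta$ for a pair with fewer crossings. By induction, we may assume that $\alpha$ and $\beta$ are descending, with $\alpha$ above $\beta$. We may also assume that their ends at $r_i,r_i'$ lie outside the region cut off by the middle arc. Let $g,h\in\F$ be their classes.

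\emph{Step 2. Evaluation of the two strings.}

For a crossing $z$, write $\alpha_{<z}$ and $\alpha_{>z}$ for the parts of an arc before and after $z$. For $\nu=\nu_i$ or $\phi(\nu_i)$, define elements of $\Z\F$ by
\[
\eta(\alpha,\nu)=\sum_{z\in\alpha\cap\nu}\pm\,\alpha_{<z}\nu_{>z},\qquad
\eta'(\nu,\beta)=\sum_{z\in\nu\cap\beta}\pm\,\nu_{<z}\beta_{>z}.
\]
The sign is positive where $\alpha$ enters the region cut off by $\nu$, and where $\beta$ leaves it. These are the signs of the crossings when $\alpha$ is under $\nu$ and $\beta$ is over $\nu$. With $\kappa=1-U^{-1}$, we claim that
\begin{equation}\label{TopBot.eq}
\begin{aligned}
\la\gamma^{\rm top}\ra&=\big(g\phi(m_i)+\kappa\,\eta(\alpha,\phi(\nu_i))\big)h,\\
\la\gamma^{\rm bot}\ra&=g\big(m_ih+\kappa\,\eta'(\nu_i,\beta)\big).
\end{aligned}
\end{equation}

To make $\gamma^{\rm top}$ descending, switch the crossings of $\alpha$ with $\nu=\phi(\nu_i)$ in their order along $\alpha$. When $z$ is reached, its smoothing consists of the descending string $\gamma_0=\alpha_{<z}\nu_{>z}\beta$ and the loop $\ell=\nu_{<z}\alpha_{>z}$. This loop is descending from $r_i$, so it is unknotted. Since $\nu$ has no self-crossings, $\ell$ passes over $\gamma_0$ exactly at its crossings with $\beta$. Their signed count is zero, because both ends of $\beta$ lie on the outer boundary. Hence $\lk(\ell,\gamma_0)=0$.

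So at a crossing of sign $\pm1$, relation \eqref{Skein.eq} reads
\[
\gamma=U^{\mp1}\gamma^{\rm switched}+(1-U^{\mp1})\gamma_0 .
\]
There is an even number of crossings, with signs $+,-,+,-,\dots$. The successive correction terms therefore have coefficients $\kappa,-\kappa,\dots$, and the final descending string has coefficient $1$. This proves the first formula.

For $\gamma^{\rm bot}$, switch the crossings of $\nu=\nu_i$ with $\beta$, starting from the end of $\beta$. The string $\gamma_0=\alpha\nu_{<z}\beta_{>z}$ and the loop $\ell=\beta_{<z}\nu_{>z}$ are descending. Now $\gamma_0$ passes over $\ell$ exactly at the crossings of $\alpha$ with $\ell$, so again the linking number is zero. The same count proves the second formula.

\emph{Step 3. The intersection sums.}

By Lemma \ref{Corners.lma}, write $g=1+\xi u$ and $h=1+v\zeta$, with $\xi\in v\cS$ and $\zeta\in\cS u$. We claim that
\begin{equation}\label{Eta.eq}
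\eta(\alpha,\nu_i)=\xi(A-S)u_i,\qquad \eta'(\nu_i,\beta)=(1-m_i)h-v_iS\zeta .
\end{equation}
The sums are homotopy invariant. So let $\alpha$ be a loop at $p$ followed by a path along the lower edge. Let $\beta$ run along that edge to $q$ and then follow a loop. The first part of $\beta$ crosses $\nu_i$ twice and contributes $(1-m_i)h$. The contributions of the loops obey the same product rules as
\[
\xi(gg')=\xi(g)+g\xi(g'),\qquad \zeta(hh')=\zeta(h)h'+\zeta(h').
\]
It remains to check the loop $m_j$, for which $\xi=-v_j$ and $\zeta=-u_j$. Let it run along the lower edge, around the outside of $\nu_j$, and back. Its contributions are
\[
\begin{array}{c|ccc}
 & j<i & j=i & j>i\\ \hline
\eta & 0 & m_i-m_i^2 & m_i-1+m_j-m_jm_i\\
\eta' & 0 & -m_i+1 & -m_j+m_im_j-m_i+1 .
\end{array}
\]
These equal $-v_j(A-S)u_i$ and $v_iSu_j$, which proves \eqref{Eta.eq}.

\emph{Step 4. Comparison in $H$.}

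Since $(1-\kappa)A+\kappa S=U^{-1}\hat A$, equation \eqref{Eta.eq} gives
\begin{align*}
gm_i+\kappa\,\eta(\alpha,\nu_i)&=g-(v+U^{-1}\xi\hat A)u_i,\\
m_ih+\kappa\,\eta'(\nu_i,\beta)&=h-U^{-1}v_i(u+\hat A\zeta).
\end{align*}
We have $u_1g=\mathfrak au$ and $hv_1=v\mathfrak b$, where $\mathfrak a=\ep_1+u_1\xi$ and $\mathfrak b=\ep_1+\zeta v_1$. Because $i>1$, we also have $u_1v_i=U^{-1}\ep_1\hat A\ep_i$ and $u_iv_1=\ep_i\hat A\ep_1$. Hence
\begin{align*}
u_1\big(gm_i+\kappa\,\eta(\alpha,\nu_i)\big)&=\mathfrak a(1-U^{-1}\hat A\ep_i)u,\\
\big(m_ih+\kappa\,\eta'(\nu_i,\beta)\big)v_1&=v(1-U^{-1}\ep_i\hat A)\mathfrak b .
\end{align*}
Use the first identity for $\phi^{-1}(\alpha)$, and then apply $\phi$. Write $\phi(u_1)g=\mathfrak a'u$. By \eqref{Equivariant.eq} and the identity $\Phi^R\ep_{\tau(i)}\Phi^L=R\ep_iL$, the result is
\[
\phi(u_1)\big(g\phi(m_i)+\kappa\,\eta(\alpha,\phi(\nu_i))\big)=\mathfrak a'(1-U^{-1}\hat AR\ep_iL)u .
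\]
Substituting in \eqref{TopBot.eq}, we find
\[
\psi\la\gamma^{\rm top}\ra=x\mathfrak a'(A-U^{-1}\hat AR\,\ep_i\,LA)\mathfrak b,\qquad
\psi\la\gamma^{\rm bot}\ra=x\mathfrak a'(A-U^{-1}A\,\ep_i\,\hat A)\mathfrak b .
\]
These are equal by \eqref{H.eq}.
\end{proof}

\begin{prop}\label{Free.prop}
The elements $\lambda^r$, $r\in\Z$, and $\psi\la\gamma_g\ra$, $g\in\pi$, form a $k$-basis of $HC_0(K)$.
\end{prop}

\begin{proof}
Let $W_r\subset HC_0(K)$ be the image of $\ep_1x^r\cS\ep_1$. These submodules together span $HC_0(K)$. The quotient of $\cS$ by the ideal $(A)$ is $k^n$, with $\mu_i=1$. Its quotient by $(\hat A)$ is also $k^n$, with $\mu_i=U$.

The relation $\hat A=LA$ moves $x^r(\hat A)$ into $x^{r+1}\cS$, and it moves $x^r(A)$ into $x^{r-1}\cS$. So for both signs $W_r\subset W_{r\pm1}+k\lambda^{r/n}$, where the last term is present only if $n$ divides $r$. With Lemma \ref{Corners.lma}, this gives
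\[
HC_0(K)=k[\lambda^{\pm1}]+W_1=k[\lambda^{\pm1}]+\psi(k\F).
\]
Each element of $\F$ is the value of a descending string. So Propositions \ref{Span.prop} and \ref{Slide.prop} show that the listed elements span.

By Lemma \ref{Bracket.lma} and Proposition \ref{U1.prop}, they reduce modulo $\hbar$ to the $\Z$-basis $\lambda^r,[g]$ of $\St_0$. Suppose they satisfy a nontrivial $k$-linear relation. Since $\hbar$ is injective on $HC_0(K)$, we may divide by the largest power of $\hbar$ dividing all the coefficients. Reducing modulo $\hbar$ then gives a contradiction.
\end{proof}

\subsection{Main Theorem}\label{Main.sec}

It remains to remove the summand $\hbar HC_j(K)$ in Corollary \ref{Split.cor}. The complex $\cK=\cK(\cD)$ lies in degrees $0$ to $3$. Its term $\cK_3$ is the free $H$-bimodule on $\dot E$, and $\cK_2$ is free on $\dot B$ and $\dot C$. Up to an overall sign, the map between them is
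\[
\pa_3\dot E=(1-L)\dot B-\hbar\dot B^+-\dot C+L\dot CR .
\]
Here $\chi^+=\sum_{i<j}\ep_i\chi\ep_j$ for an element $\chi$ of any bimodule.

\begin{lma}\label{Retract.lma}
There is a bimodule map $\rho:\cK_2\to\cK_3$ with $\rho\,\pa_3=\hbar$.
\end{lma}

\begin{proof}
The element $S-A=(1-Y)S$ is lower triangular with diagonal entries $\mu_i$, so it is invertible. Put
\[
\theta=(S-A)^{-1}Y\dot E,\qquad \chi=S\theta^++(S-A)(\theta-\theta^+).
\]
The first term of $\chi$ is strictly upper triangular and the second is lower triangular. Hence $\chi^+=S\theta^+$, and
\[
\chi-Y\chi^+=(S-A)\theta=Y\dot E .
\]
Define $\rho(\dot B)=\chi$ and $\rho(\dot C)=0$. Using $(1-L)Y=\hbar$ twice, we get
\[
\rho\,\pa_3\dot E=(1-L)(\chi-Y\chi^+)=\hbar\dot E .\qedhere
\]
\end{proof}

\begin{thm}\label{Main.thm}
Let $K\subset\R^3$ be a knot.
\begin{enumerate}
\item The map $k[\lambda^{\pm1}]\oplus\Sk(X)\to HC_0(K)$ is an isomorphism of $k$-modules, and $\Sk(X)$ is free on the strings $\gamma_g$, $g\in\pi$.
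\item For $j>0$ we have $(U-1)HC_j(K)=0$, and reduction modulo $U-1$ gives an isomorphism
\[
HC_j(K)\cong\ker(d:\St_j\to\St_{j-1})=\Z\pi\otimes Z_{j-1}\otimes\Z\pi .
\]
\item The homology ring of $\cA_K$ at $U=1$ is $\St_*$.
\end{enumerate}
Thus $HC_0(K)$ is a flat deformation of the ring $\St_0$, and every product in $HC_*(K)$ with a factor of positive degree is computed in $\St_*$.
\end{thm}

\begin{proof}
Part (1) follows from Propositions \ref{Span.prop} and \ref{Free.prop}. Part (3) is Proposition \ref{U1.prop}.

For (2), put $M_j=\hbar H_j(\cD)$. Corollary \ref{Split.cor} and Proposition \ref{Models.prop} show that $\hbar$ acts bijectively on $M_j$ for $j>0$, and that it suffices to prove $M_j=0$.

By (1), $H=M_n(HC_0(K))$ is free over $k$. Hence $\cK_2$ and $\cK_3$ are free over $k$, and Lemma \ref{Hurewicz.lma}(1) gives $H_1(\cD)\cong H_2(\cK)$. By Lemma \ref{Retract.lma}, the map $\hbar-\pa_3\rho$ kills boundaries. It therefore induces a $k$-linear map
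\[
\iota:H_2(\cK)\to\cK_2 ,
\]
and $\iota(a)$ is a cycle representing $\hbar a$. A free $k$-module has no nonzero element divisible by every power of $\hbar$. So $\iota$ vanishes on $M_1$, and $M_1=\hbar M_1=0$.

Thus $H_2(\cK)[\hbar^{-1}]=0$. Also $H_3(\cK)=0$, since $\rho\,\pa_3=\hbar$ is injective, and $\cK$ vanishes above degree $3$. Apply Lemma \ref{Hurewicz.lma}(1) inductively over the ground ring $k[\hbar^{-1}]$. It gives $H_j(\cD)[\hbar^{-1}]=0$ for all $j>0$. Since $\hbar$ is injective on $M_j$, we conclude that $M_j=0$.

The last assertion holds because reduction is a ring homomorphism which is injective in positive degrees.
\end{proof}

\end{document}
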